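\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\x{\mathbf{x}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\def\bd{\mathbf{d}}
\def\one{\mathbf{1}}
\def\init{\operatorname{init}}
\def\LT{\operatorname{LT}}
\def\Dem{\operatorname{Dem}}
\def\ess{\operatorname{Ess}}
\def\tle{\trianglelefteq}

\title[Symbolic powers of Kazhdan--Lusztig ideals]{Gr\"obner bases for symbolic powers of Kazhdan--Lusztig ideals of affine type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

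\begin{document}

\begin{abstract}
Elek and Huang showed that the essential minors form a Gr\"obner basis for each Kazhdan--Lusztig ideal of affine type $A$. We extend their theorem to symbolic powers. If the opposite Schubert variety is indexed by a $321$-avoiding affine permutation, then on every Schubert cell, products of essential minors form a Gr\"obner basis for every symbolic power. For an arbitrary Kazhdan--Lusztig ideal and an arbitrary reduced word, taking initial ideals commutes with all symbolic powers if and only if it commutes with the third, if and only if no link of the subword complex is a pentagon. An example shows that products of essential minors are not a Gr\"obner basis in general.
\end{abstract}

\maketitle

\section{Introduction}

Elek and Huang \cite[Theorem 5.1]{EH} proved that the essential minors of an infinite periodic matrix form a Gr\"obner basis for each Kazhdan--Lusztig ideal $I_{w,v}$ of the affine type $A$ flag variety. Their theorem contains those of Woo--Yong \cite{WY} and Knutson--Miller \cite{KM2}. Here we extend it to the symbolic powers $I_{w,v}^{(m)}$, which consist of the functions vanishing to order $m$ on the Kazhdan--Lusztig variety.

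There are two main results. Theorem~\ref{thm:gb} gives an explicit Gr\"obner basis of $I_{w,v}^{(m)}$, made of products of minors, for every $w$ and $m$ when $v$ avoids $321$. For $m=1$ it needs no hypothesis on $v$ and recovers the theorem of Elek and Huang. Theorem~\ref{thm:pentagon} concerns all pairs $v\le w$ and all reduced words of $w$. Knutson \cite{Knu1} showed that $\init I_{w,v}$ is the Stanley--Reisner ideal of a subword complex. We prove that
\[
\init\bigl(I_{w,v}^{(m)}\bigr)=(\init I_{w,v})^{(m)}
\]
holds for every $m$ if no link of this complex is a pentagon, and fails for every $m\ge 3$ otherwise. Appendix~\ref{app} proves the same equality in every symmetrizable Kac--Moody type, under a condition on $v$ that generalizes $321$-avoidance.

The closest earlier results on symbolic powers concern determinantal ideals. For minors of a generic matrix, Bruns and Conca found Gr\"obner bases made of products of minors and proved the equality above \cite{BC1}, \cite[Section 7]{BC2}. These are Kazhdan--Lusztig ideals with $v$ avoiding $321$. Conca \cite{Con} treated Hankel matrices, and Sullivant \cite{Sul} studied the comparison between the two sides in general. Symbolic blowups of ladder determinantal ideals are studied in \cite{DMNSV}. For $m=1$, Escobar--Fink--Rajchgot--Woo \cite{EFRW} found Gr\"obner bases for a class of Kazhdan--Lusztig ideals in type $C$.

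The statement one would most like is that products of essential minors form a Gr\"obner basis for all $v$, $w$ and $m$. This is false (Example~\ref{ex:hexagon}). Two things are not settled here. When there is a pentagon, we do not compute the initial ideal for $m\ge2$. When there is none but $v$ contains $321$, we compute it, but do not show that products of minors supply all the lead terms.

The proofs rest on three constructions in periodic wiring diagrams:
\begin{itemize}
\item[(A)] a determinant attached to each path through the diagram, whose lead term and order of vanishing are controlled by the path (Propositions~\ref{prop:det} and \ref{prop:minor});
\item[(B)] a min--max theorem for packing paths when $v$ avoids $321$ (Proposition~\ref{prop:packing});
\item[(C)] an analysis of flips in a subword complex without pentagons, which produces a disjoint family of paths of the largest possible total order (Proposition~\ref{prop:chains}).
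\end{itemize}
The use of minimum cost flows in (B) is modeled on Frank's proof \cite{Fra} of the Greene--Kleitman theorem. In (C) we use the pseudoline picture of flips due to Pilaud--Pocchiola \cite{PP}, and restriction to rank two as in Pilaud--Stump \cite{PS}.

\section{Matrix realization of Kazhdan--Lusztig varieties}

Our conventions are those of \cite[Sections 2 and 4]{EH}, with the polynomial loop group. Fix $n\ge2$. Let $W_0$ be the affine symmetric group, acting on $\Z$, with simple reflections $s_0,\dots,s_{n-1}$. For $u\in W_0$ put
\[
r_u(i,j):=|\{c\le j: u(c)>i\}|.
\]
Then $|\{c>j:u(c)\le i\}|=r_u(i,j)+i-j$. We have $v\le u$ in Bruhat order if and only if $r_v\le r_u$ pointwise \cite[Theorem 8.3.7]{BB}. We say that $v$ \textbf{avoids $321$} if there are no integers $c<c'<c''$ with $v(c)>v(c')>v(c'')$.

Let $V$ be the complex vector space with basis $(e_c)_{c\in\Z}$. Let $E_j$ be the span of the $e_c$ with $c\le j$, and $E^j$ the span of the others. Let $G$ be the group of automorphisms of $V$ commuting with $e_c\mapsto e_{c+n}$. Its subgroups $B$ and $B_-$ stabilize all $E_j$ and all $E^j$, respectively. The \textbf{Schubert cell} of $w$ is $\mathcal X^w_\circ=BwB/B$, with closure $\mathcal X^w$. The \textbf{opposite Schubert variety} of $v$ is $\mathcal X_v=\bigcup_{u\ge v}B_-uB/B$. The two varieties meet if and only if $v\le w$, and $\mathcal X^v\cap\mathcal X_v=\{vB\}$.

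Define $m_\alpha(x)\in G$ by $e_c\mapsto xe_c+e_{c+1}$ and $e_{c+1}\mapsto e_c$ for $c\equiv\alpha\pmod n$, with the other basis vectors fixed. For a word $Q=(s_{\alpha_1},\dots,s_{\alpha_\ell})$, not necessarily reduced, put
\[
M_k:=m_{\alpha_1}(x_1)\cdots m_{\alpha_k}(x_k),\qquad M=M_Q:=M_\ell,
\]
\[
Z(Q,v):=\{\x\in\C^\ell: M(\x)B\in\mathcal X_v\}.
\]
At each point of $Z(Q,v)$ we have
\begin{equation}\label{eq:rank}
\dim(ME_j\cap E^i)\ge r_v(i,j)\quad\text{for all }i,j.
\end{equation}
Let $I(Q,v)\subset R:=\C[x_1,\dots,x_\ell]$ be the radical ideal of $Z(Q,v)$. By the Zariski--Nagata theorem, $I(Q,v)^{(m)}$ consists of the polynomials vanishing to order at least $m$ at every point of $Z(Q,v)$.

If $Q$ is a reduced word for $w\ge v$, then $M$ parametrizes $\mathcal X^w_\circ$, and $I(Q,v)$ is the \textbf{Kazhdan--Lusztig ideal} in these coordinates. It is prime of height $\ell(v)$ \cite{Kum}. If $w=v$, it is the ideal of the origin.

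A \textbf{$v$-subword} is a set $J\subset\{1,\dots,\ell\}$ whose letters spell a reduced word for $v$. One exists if and only if the Demazure product satisfies $\Dem(Q)\ge v$. The complements of the $v$-subwords are the facets of the \textbf{subword complex} $\Delta(Q,v)$. This complex is a sphere if $\Dem(Q)=v$ and a ball if $\Dem(Q)>v$ \cite{KM1}. Its links are the complexes $\Delta(Q',v)$ for subwords $Q'$ of $Q$. The symbolic powers of its Stanley--Reisner ideal are
\[
SR(Q,v)^{(m)}=\bigcap_{J\text{ a $v$-subword}}\langle x_k:k\in J\rangle^m .
\]

We use the lexicographic order with $x_1<\dots<x_\ell$, and take lead terms up to nonzero scalars. The notation $\init I^{(m)}$ means $\init(I^{(m)})$. For a set $P$ we write $\x^P=\prod_{k\in P}x_k$. The change of coordinates in the next proof is a commutative form of Cauchon's deletion of derivations \cite{Cau}.

\begin{lemma}\label{lem:delete}
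Let $Q'$ be $Q$ with its $k$th letter deleted, and let $\x^\bd$ be a monomial not involving $x_k$. Then $\x^\bd\in\init I(Q',v)^{(m)}$ if and only if $x_k^c\x^\bd\in\init I(Q,v)^{(m)}$ for some $c\ge0$.
\end{lemma}

\begin{proof}
For $x_k\ne0$, factor $m_{\alpha_k}(x_k)$ by means of
\[
\begin{pmatrix}x&1\\1&0\end{pmatrix}
=\begin{pmatrix}1&0\\x^{-1}&1\end{pmatrix}
\begin{pmatrix}x&1\\0&-x^{-1}\end{pmatrix}.
\]
For $b\in B$ and unitriangular $u\in B_-$, we have
\[
b\,m_\alpha(x)=m_\alpha\Bigl(\frac{b_{\alpha,\alpha}x+b_{\alpha,\alpha+1}}{b_{\alpha+1,\alpha+1}}\Bigr)b',
\qquad
m_\alpha(x)\,u=u'\,m_\alpha(x+u_{\alpha+1,\alpha}).
\]
Here $u'\in B_-$ is unitriangular, and $b'\in B$ has the diagonal entries of $b$, permuted. Moving the two triangular factors outward gives $M_Q(\x)\in B_-M_{Q'}(\mathbf y)B$, where
\begin{align*}
y_j&\in x_j+x_k^{-1}\C[x_{j+1},\dots,x_{k-1},x_k^{-1}]&&(j<k),\\
y_j&\in \pm x_k^{c_j}x_j+\C[x_k^{\pm1},x_{k+1},\dots,x_{j-1}]&&(j>k)
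\end{align*}
for some integers $c_j$. Thus $(x_k,\mathbf y)$ are coordinates on $\{x_k\neq0\}$, in which $Z(Q,v)$ becomes $\C^\times\times Z(Q',v)$. So $\sum_c x_k^cf_c(\mathbf y)$ lies in $I(Q,v)^{(m)}R[x_k^{-1}]$ if and only if every $f_c$ lies in $I(Q',v)^{(m)}$.

The lead term of $y_j$ is $x_j$ for $j<k$ and $x_k^{c_j}x_j$ for $j>k$. This monomial substitution preserves the lexicographic order and changes only the exponent of $x_k$. The lemma follows.
\end{proof}

\begin{cor}\label{cor:upper}
We always have $\init I(Q,v)^{(m)}\subset SR(Q,v)^{(m)}$. If equality holds for $Q$ and a given $m$, then it holds for every subword of $Q$ and the same $m$.
\end{cor}

\begin{proof}
Deleting the letters outside a $v$-subword leaves the ideal of the origin, and this gives the inclusion. The second claim holds because Lemma~\ref{lem:delete} remains true with $SR^{(m)}$ in place of $\init I^{(m)}$.
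\end{proof}

\section{Equations for symbolic powers}

\subsection{Paths in wiring diagrams}
Let $J\subset\{1,\dots,\ell\}$, and let $u_k$ be the product of the letters of $J$ among the first $k$. The \textbf{wiring diagram} of $J$ has levels $0,\dots,\ell$ from left to right, and positions $p\in\Z$ increasing downward. At level $k$, position $p$ holds the wire labeled $u_k(p)$. \textbf{Gap $g$} lies between positions $g$ and $g+1$. Between levels $k-1$ and $k$ there is a \textbf{switch} in each gap $g\equiv\alpha_k\pmod n$. The two wires entering it \textbf{meet} at time $k$. They \textbf{cross} if $k\in J$ and \textbf{touch} otherwise.

\begin{defn}
A \textbf{path} $\pi$ is a sequence of nodes $(k,g)$, each a level and a gap, that runs from some $(0,i)$ to some $(\ell,j)$ by the steps
\[
\text{down: }(k,g)\to(k,g+1),\qquad \text{up: }(k,g)\to(k,g-1),
\]
\[
\text{forward: }(k-1,g)\to(k,g).
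\]
A forward step \textbf{uses} $k$ if $g\equiv\alpha_k$. Let $P(\pi)$ be the set of $k$ that are used, and $q(\pi)$ the number of down steps. The \textbf{excess} of $\pi$ is
\[
e(\pi):=r_v(i,j)-q(\pi).
\]
A \textbf{partial path} is defined in the same way, but may end at any level.
\end{defn}

Since $q(\pi)\ge\max(0,j-i)$, positive excess implies
\begin{equation}\label{eq:both}
r_v(i,j)>0\quad\text{and}\quad r_v(i,j)+i-j>0.
\end{equation}
In a given diagram, a wire is \textbf{above} the node $(k,g)$ if its position at level $k$ is at most $g$. A down step brings one wire above, and an up step takes one wire below. A forward step through a crossing does both. Other steps do neither.

\begin{lemma}\label{lem:path}
If $P$ meets every $v$-subword, then there is a path $\pi$ with $P(\pi)\subset P$ and $e(\pi)\ge1$.
\end{lemma}

\begin{proof}
Let $\delta_k$ be the Demazure product of the letters outside $P$ among the first $k$. Since $\delta_\ell\not\ge v$, we have $r_{\delta_\ell}(i,j)<r_v(i,j)$ for some $i,j$. We show by induction on $k$ that each node $(k,g)$ can be reached from $(0,i)$ using only elements of $P$, with at most $r_{\delta_k}(i,g)$ down steps. This is clear for $k=0$.

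If $k\in P$ or $g\not\equiv\alpha_k$, then $r_{\delta_k}(i,g)=r_{\delta_{k-1}}(i,g)$, and we arrive by a forward step. Otherwise $\delta_k(g)>\delta_k(g+1)$, and the nodes $(k,g\pm1)$ have just been treated. If $\delta_k(g)>i$, then $r_{\delta_k}(i,g)=r_{\delta_k}(i,g-1)+1$, and we arrive by a down step. If not, then $\delta_k(g+1)\le i$, so $r_{\delta_k}(i,g)=r_{\delta_k}(i,g+1)$, and we arrive by an up step.
\end{proof}

We now attach a determinant to a path $\pi$. Extend scalars to $R$, and put $L_{k,g}=M_kE_g$. Choose $N$ so small that $E_N\subset L_{k,g-1}$ for every node $(k,g)$ of $\pi$. The resulting quotients by $E_N$ are finitely generated and projective, hence free. To an up step $t$ leaving $(k,g)$, attach the vector $c_t=M_ke_g$. To a down step $s$ entering $(k,g)$, attach the functional $\varphi_s=e_g^*M_k^{-1}$. Define
\[
\Phi_\pi:\ L_{\ell,j}/E_N\oplus R^{\{\text{up steps}\}}\longrightarrow V/(E_N+E^i)\oplus R^{\{\text{down steps}\}},
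\]
\[
(y,\lambda)\longmapsto\Bigl(y+\sum_t\lambda_tc_t,\ \Bigl(\varphi_s\bigl(y+\sum_{t\text{ after }s}\lambda_tc_t\bigr)\Bigr)_s\Bigr).
\]

\begin{prop}\label{prop:det}
The source and target of $\Phi_\pi$ have the same rank. The \textbf{path determinant} $D_\pi:=\det\Phi_\pi$ has lead term $\x^{P(\pi)}$. If $e(\pi)\ge1$, then $D_\pi\in I(Q,v)^{(e(\pi))}$.
\end{prop}

\begin{proof}
The same formula defines a map for each initial part of $\pi$, and for the starting node it is the identity. An up step only rewrites $L_{k,g}$ as $L_{k,g-1}\oplus Rc_t$. A down step adds one column and one row, and the new row is zero except for a $1$ in the new column. A forward step that uses no switch does not change $L_{k,g}$.

A forward step using $k$ keeps the submodule $L_{k-1,g-1}$, and replaces the remaining basis vector $M_{k-1}e_g$ by $x_kM_{k-1}e_g+M_{k-1}e_{g+1}$. So the determinant $D$ becomes $x_kD+D'$, with $D,D'\in\C[x_1,\dots,x_{k-1}]$. This proves the first two claims.

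At a point of $Z(Q,v)$, the kernel of $\Phi_\pi$ contains the vectors of $ME_j\cap E^i$ killed by all $\varphi_s$. By \eqref{eq:rank}, it has dimension at least $e(\pi)$. A determinant vanishes at a point to order at least the corank there.
\end{proof}

\subsection{Essential minors}
Let $v\le w$, and let $Q=Q(w)$ be the preferred reduced word of \cite[Section 4.1]{EH}. We need one property of it, established in the proof of \cite[Proposition 4.2]{EH}: in the diagram of the whole word, no wire moves down after it has moved up. Label column $c$ of $M$ by the wire $w(c)$. By induction on the length, the entry in row $a$ and the column labeled $b$ is $1$ if $a=b$, is $x_k$ if $a<b$ cross at time $k$, and is $0$ otherwise.

\begin{defn}
The \textbf{essential set} $\ess(v)$ consists of the $(i,j)$ with
\[
v(j+1)\le i<v(j),\qquad v^{-1}(i+1)\le j<v^{-1}(i).
\]
The \textbf{window} at $(i,j)$ is the submatrix of $M$ on the rows $\le i$ and the columns $c$ with $\min_{b>i}w^{-1}(b)\le c\le j$. For $e\ge1$, an \textbf{essential minor of excess $e$} is a minor of the window at some $(i,j)\in\ess(v)$ that omits exactly $r_v(i,j)-e$ of its columns. Let $EQ^{(m)}_{w,v}$ be the set of products of essential minors whose excesses sum to $m$.
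\end{defn}

The set $EQ^{(1)}_{w,v}$ is the set $EQ_{w,v}$ of \cite{EH}. Row $w(c)$ of $M$ vanishes to the right of its $1$. Hence a combination of columns $\le j$ that lies in $E^i$ involves only columns of the window. By \eqref{eq:rank}, the kernel of the window has dimension at least $r_v(i,j)$ on $Z(Q,v)$. So an essential minor of excess $e$ vanishes there to order at least $e$, and
\begin{equation}\label{eq:contained}
EQ^{(m)}_{w,v}\subset I(Q(w),v)^{(m)}.
\end{equation}

\begin{prop}\label{prop:minor}
If $\pi$ is a path and $1\le e\le e(\pi)$, then some essential minor of excess $e$ has lead term dividing $\x^{P(\pi)}$.
\end{prop}

\begin{proof}
\textbf{Step 1} (making the endpoints essential). Append a down step if $v(j+1)>i$, or an up step if $v(j)\le i$. Prepend an up step if $v^{-1}(i+1)>j$, or a down step if $v^{-1}(i)\le j$. Each operation preserves $P(\pi)$ and $e(\pi)$, and increases $2r_v(i,j)+i-j$ by one. Only finitely many $(i,j)$ modulo $(n,n)$ satisfy \eqref{eq:both}. So the process stops, and we may assume $(i,j)\in\ess(v)$.

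\textbf{Step 2} (selecting entries). We work in the diagram of the whole word. For each wire $b$, choose a level $k_b$ that separates its downward moves from its upward moves. Cut $\pi$ at its first node on level $k_b$. We call the earlier steps the \emph{row phase} of $b$, and the later steps its \emph{column phase}. In the row phase, only a down step can bring $b$ above.

The columns $\le j$ are labeled by the wires $b$ above the last node. For each such $b$, look at the last step of its column phase that brings it above. If this is a down step, discard the column and charge it to that step. If it is a crossing with a wire $a$, select the entry $(a,b)$. If there is no such step, select $(b,b)$. In the last two cases $b$ stays above from then on.

The wire $a$ is above just before each selected entry of row $a$, where $(a,a)$ is placed at the end of the row phase. It is below just after each selected variable of that row. If $a>i$, discard all selected entries of row $a$, charging each to the last earlier step that brings $a$ above. If $a\le i$, discard each selected entry after which $a$ is brought above in its row phase, charging it to the first such step.

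Only down steps are charged, and none is charged twice. So the remaining set $S$ of entries occupies distinct rows $\le i$, and all but at most $q(\pi)$ of the columns $\le j$.

\textbf{Step 3} (the lead term). Give an entry $x_k$ the time $k$, and give the entry $(b,b)$ the time $k_b+\frac12$. Times are distinct within each row and each column, and $(b,b)$ is the earliest entry of its column. We claim:
\begin{quote}
$(*)$ If $(a,b)$ and $(a',b')$ are distinct elements of $S$ and the entry $(a,b')$ is nonzero, then it is earlier than at least one of them.
\end{quote}
Otherwise $(a,b')$ is a crossing later than both. Just before that crossing, $a$ is below the path and $b'$ is above it, by Step 2. This is impossible, since $a$ is then directly above $b'$.

We have $q(\pi)\le r_v(i,j)-e$. So some subset $S'\subset S$ lies in the window and omits exactly $r_v(i,j)-e$ of its columns. Consider the minor on the rows and columns of $S'$, and a latest entry of $S'$. If that entry is a $1$, then by $(*)$ it is the only nonzero entry of its column. If it is $x_k$, then all other variables in the minor are smaller, by $(*)$ and because $\pi$ uses $k$ only once. By induction on $|S'|$, the lead term is the product of the entries of $S'$, which divides $\x^{P(\pi)}$.
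\end{proof}

\section{Gr\"obner basis for symbolic powers}

\begin{thm}\label{thm:gb}
Let $v\le w$ in $W_0$ and let $m\ge1$. Suppose that $v$ avoids $321$, or that $m=1$.
\begin{enumerate}[(a)]
\item The set $EQ^{(m)}_{w,v}$ is a Gr\"obner basis for $I(Q(w),v)^{(m)}$.
\item For any reduced word $Q$ of $w$, the products of path determinants whose excesses are positive and sum to at least $m$ form a Gr\"obner basis for $I(Q,v)^{(m)}$.
\end{enumerate}
In both cases the initial ideal is the $m$th symbolic power of the Stanley--Reisner ideal of the subword complex.
\end{thm}

The theorem reduces to the following packing statement.

\begin{prop}\label{prop:packing}
Under the same hypotheses, let $\x^\bd\in SR(Q,v)^{(m)}$. Then there are paths $\pi_1,\dots,\pi_t$ of positive excess such that $\sum e(\pi_s)\ge m$ and $\prod\x^{P(\pi_s)}$ divides $\x^\bd$.
\end{prop}

Indeed, the proposed polynomials lie in the symbolic power by \eqref{eq:contained} and Proposition~\ref{prop:det}. By Propositions~\ref{prop:det}, \ref{prop:minor} and \ref{prop:packing}, every monomial of $SR(Q,v)^{(m)}$ is divisible by one of their lead terms. Corollary~\ref{cor:upper} gives the reverse inclusion. We first show that the hypothesis on $v$ cannot be dropped.

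\begin{example}\label{ex:hexagon}
Let $w=[5,4,3,2,1]$ and $v=[1,5,4,3,2]$. For $Q(w)$, the matrix $M$ is block diagonal with block
\[
\begin{bmatrix}
x_7&x_8&x_9&x_{10}&1\\
x_4&x_5&x_6&1&0\\
x_2&x_3&1&0&0\\
x_1&1&0&0&0\\
1&0&0&0&0
\end{bmatrix}.
\]
The nonzero essential minors of excess $1$ are the $2\times2$ minors of the northwest $2\times4$, $3\times3$ and $4\times2$ submatrices. Their lead terms are quadratic. There is one of excess $2$, and its lead term is $x_2x_5x_9$. The polynomial
\begin{multline*}
(x_4x_8-x_5x_7)(x_6x_{10}-x_9)(x_1x_3-x_2)\\
-(x_4x_{10}-x_7)(x_3x_6-x_5)(x_1x_8-x_7)
\end{multline*}
lies in $I(Q(w),v)^3$. Its coefficient of $x_8x_{10}$ is $x_4(x_1x_5-x_2x_6)$, and its lead term is $x_2x_4x_6x_8x_{10}$. Every lead term from $EQ^{(3)}_{w,v}$ has degree six or involves $x_9$. So $EQ^{(3)}_{w,v}$ is not a Gr\"obner basis.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
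The case $m=1$ is Lemma~\ref{lem:path}. Suppose that $v$ avoids $321$. Write $\bar b=v^{-1}(b)$, so that wires $a<b$ cross in a $v$-subword exactly when $\bar a>\bar b$. Mark each wire that is the larger member of a crossing pair. By $321$-avoidance, the smaller member of a crossing pair is never marked. Let $\epsilon_b$ be $1$ if $b$ is marked and $0$ otherwise, and put
\[
\rho(i,j):=\sum_{b>i,\ \bar b\le j}\epsilon_b\ -\sum_{b\le i,\ \bar b>j}\epsilon_b .
\]
Then $\rho\le r_v$ and $\rho(i-1,j)=\rho(i,j)+\epsilon_i$. If \eqref{eq:both} holds, then both index sets are nonempty. Every wire of the first crosses every wire of the second, so $\rho(i,j)=r_v(i,j)$.

Form a finite directed graph on the nodes $(k,g\bmod n)$, with one arc for each step up to translation. Add a node $*$, with arcs to all nodes on level $0$ and from all nodes on level $\ell$. Assign costs as follows:
\begin{itemize}
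\item a down step entering gap $g$ costs $1-\epsilon_g$;
\item an up step leaving gap $g$ costs $\epsilon_g$;
\item the arc $(\ell,j)\to*$ costs $-\rho(j,j)$;
\item all other arcs cost $0$.
\end{itemize}
A path $\pi$ gives a closed walk through $*$ of cost $q(\pi)-\rho(i,j)$. This cost is at least $-e(\pi)$, with equality if $e(\pi)>0$. Give the arc using $k$ the capacity $d_k$, and leave the other capacities infinite.

We claim that there is an integer circulation of cost at most $-m$. This is clear if the cost is unbounded below. Otherwise we apply duality and integrality for minimum cost circulations \cite[Chapter 12]{Sch}. They give an integer circulation of cost $-\sum_kd_kz_k$, where $z_k\in\N$, together with a potential on the nodes. The potential increases by at most $z_k$ along the arc using $k$, and by at most the cost along every other arc.

A closed walk that uses only $k$ with $z_k=0$ therefore has nonnegative cost. By Lemma~\ref{lem:path}, the set $\{k:z_k=0\}$ misses some $v$-subword $J$. Hence $\sum_kd_kz_k\ge\sum_{k\in J}d_k\ge m$, which proves the claim.

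Decompose the circulation into directed cycles, and keep those of negative cost. They pass through $*$, so they lift to paths. These paths have positive excesses summing to at least $m$, and together they use each $k$ at most $d_k$ times.
\end{proof}

\section{Initial ideals of symbolic powers for arbitrary $v$}

A \textbf{pentagon} is a simplicial complex that is a cycle with five vertices.

\begin{thm}\label{thm:pentagon}
Let $v\le w$ in $W_0$, and let $Q$ be any reduced word for $w$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\init I(Q,v)^{(m)}=SR(Q,v)^{(m)}$ for every $m\ge1$.
\item $\init I(Q,v)^{(m)}=SR(Q,v)^{(m)}$ for some $m\ge3$.
\item No link of $\Delta(Q,v)$ is a pentagon.
\end{enumerate}
\end{thm}

The main point is the next proposition, which we prove at the end of the section.

\begin{prop}\label{prop:chains}
If no link of $\Delta(Q,v)$ is a pentagon, then there are paths of positive excess whose sets $P(\pi)$ are disjoint and whose excesses sum to $\ell(v)$.
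\end{prop}

\begin{rmk}
Under (a), the initial algebra of $\bigoplus_m I(Q,v)^{(m)}T^m$ is spanned by the lattice points of a rational polyhedral cone. So this symbolic Rees algebra is finitely generated.

For fixed $v$ there is a dichotomy. If $v$ avoids $321$, then (a) holds for all $w$ and $Q$, by Theorem~\ref{thm:gb}. Otherwise (a) fails for all but finitely many $w$, whatever $Q$ is chosen. Indeed, $v$ then has a reduced word with a factor $sts=tst$ \cite{Gre}, and replacing that factor by $ststs$ gives a word whose complex is a pentagon. Every sufficiently long reduced word contains this word, because a factor that omits a letter has length at most $\binom n2$.
\end{rmk}

\begin{example}
In \cite[Example 4.7]{EH}, $Q=s_1s_0s_3s_1s_0s_2s_3s_1s_2s_3s_0$ and $v=s_1s_0s_3s_0$. The letters $1,2,3,5,7,11$ give a pentagon. If the last letter of $Q$ is removed, only five $v$-subwords remain, and together they use seven letters. So there is no pentagon and (a) holds, although $v$ contains $321$.
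\end{example}

\subsection{Reduction to Proposition~\ref{prop:chains}}
The hypothesis of the next lemma is used in \cite{KV} to obtain squarefree initial ideals, and in \cite{DMN} to split the filtration $\init I^{(m)}$ in positive characteristic. The last step of the proof adapts Thurston's theorem on integer-valued norms; see \cite{dlS}.

\begin{lemma}\label{lem:criterion}
Let $Q$ be a reduced word for $w\ge v$, and put $I=I(Q,v)$ and $h=\ell(v)\geq1$. If $I^{(h)}$ contains a polynomial $F$ with squarefree lead term, then $\init I^{(m)}=SR(Q,v)^{(m)}$ for every $m$.
\end{lemma}

\begin{proof}
After multiplying by variables, we may assume $\LT(F)=\x^\one$, where $\one=(1,\dots,1)$. Let $\nu$ be the order of vanishing along $Z(Q,v)$.

\textbf{Step 1.} If $\LT(H)=\x^\bd$ and $N\ge1$, then there is a polynomial $f$ with
\begin{equation}\label{eq:mult}
\LT(f)=\x^{\lfloor\bd/N\rfloor},\qquad \nu(f)>\nu(H)/N-h.
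\end{equation}
Let $\mathcal J$ be the multiplier ideal of $\frac1N\operatorname{div}H$. Every element of $\mathcal J$ satisfies the inequality, since $\nu$ has log discrepancy $h$. Choose positive integer weights $\omega$ with $\init_\omega H=\x^\bd$ and $\init_\omega\mathcal J=\init\mathcal J$. Homogenize $H$ with a new variable $z$ of weight one, obtaining $\widetilde H$.

At $z=0$, the divisor $\frac1N\operatorname{div}\widetilde H$ restricts to a divisor with multiplier ideal $\langle\x^{\lfloor\bd/N\rfloor}\rangle$. The restriction theorem \cite[Theorem 9.5.1]{Laz} says that this ideal is contained in the restriction of the multiplier ideal of $\frac1N\operatorname{div}\widetilde H$. So the latter contains a homogeneous $\tilde f$ with $\tilde f(\x,0)=\x^{\lfloor\bd/N\rfloor}$. The family is trivial over $z\ne0$, so $\tilde f(\x,1)\in\mathcal J$. Thus $\x^{\lfloor\bd/N\rfloor}\in\init\mathcal J$, as required.

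\textbf{Step 2.} Put $\gamma(\bd)=\max\{\nu(f):\LT(f)=\x^\bd\}$. This is finite, by \eqref{eq:mult} with $N$ large, and it is superadditive. We claim that
\[
\gamma(t\bd)=t\gamma(\bd)\quad(t\ge1),\qquad \gamma(\bd+\one)=\gamma(\bd)+h.
\]
In both cases $\ge$ is clear. If $\LT(H)=\x^{t\bd}$, apply \eqref{eq:mult} to $H^hF^{ht-1}$ with $N=ht$. This gives $\LT(f)=\x^\bd$ and $t\nu(f)>\nu(H)-1$. If $\LT(H)=\x^{\bd+\one}$, apply \eqref{eq:mult} to $H^{N-1}$ with $N$ large. This gives $\LT(f)=\x^\bd$ and $\nu(f)+h>\nu(H)-1$. The claim follows because $\nu$ is integer valued.

\textbf{Step 3.} Call a function $\Z^\ell\to\Z$ \emph{concave} if it is superadditive and commutes with multiplication by $\N$. By Step 2, the formula $\gamma(\bd)=\gamma(\bd+N\one)-Nh$ extends $\gamma$ to a concave function.

For a concave $\beta$ and $\bc\in\Z^\ell$, the integers $\beta(\bb+N\bc)-N\beta(\bc)$ weakly increase with $N$ and are at most $-\beta(-\bb)$. Their limit is a concave function of $\bb$. It is at least $\beta$, and takes the values $\pm\beta(\bc)$ at $\pm\bc$. Once a concave function takes opposite values at $\pm\bc$, every larger concave function takes the same values there.

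Let $\x^\bd\in SR(Q,v)^{(m)}$. Apply this construction to $\gamma$ with $\bc=\bd$, and then with each coordinate vector in turn. The result takes opposite values at each coordinate vector and its negative, so superadditivity forces it to be linear. We obtain a linear function $\lambda\ge\gamma$ with $\lambda(\bd)=\gamma(\bd)$, whose coefficients $\lambda_k$ are nonnegative integers.

By the case $m=1$ of Theorem~\ref{thm:gb}, $\lambda$ is positive on the exponent of every monomial of $SR(Q,v)$. So $\{k:\lambda_k\ge1\}$ contains a $v$-subword $J$, and $\gamma(\bd)\ge\sum_{k\in J}d_k\ge m$. Corollary~\ref{cor:upper} gives the other inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pentagon}]
The case $v=\mathrm{id}$ is trivial, and (a) implies (b). If (c) holds, multiply the determinants of the paths in Proposition~\ref{prop:chains}. Proposition~\ref{prop:det} and Lemma~\ref{lem:criterion} then give (a).

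Suppose now that $\Delta(Q',v)$ is a pentagon for some subword $Q'$. Put $I=I(Q',v)$ and let $m\ge3$. By Corollary~\ref{cor:upper}, we have $\init I=SR(Q',v)$, and it suffices to show that $\init I^{(m)}\ne SR(Q',v)^{(m)}$.

A pentagon is a sphere, so $\Dem(Q')=v$. Thus $Z(Q',v)$ is open in the fiber over $vB$ of the map from the Bott--Samelson variety of $Q'$ to $\mathcal X^v$. This map is $B$-equivariant and $vB$ lies in the open orbit, so the fiber is smooth by generic smoothness (compare \cite{Esc}). Hence $I^{(m)}=I^m$.

The reduced Gr\"obner basis of $I$ consists of polynomials $x_k-g_k$, one for each nonvertex $k$, and polynomials $f_1,\dots,f_5$ whose lead terms are the diagonals of the pentagon. All $g_k$ and $f_s$ involve only the five vertex variables. Substituting $g_k$ for $x_k$ maps $I^m$ into $\langle f_1,\dots,f_5\rangle^m$, and preserves any lead term that involves only vertex variables.

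The five diagonals generate the edge ideal of an odd cycle, which is of linear type \cite{Vil}. So the syzygies of their $m$-fold products are generated by multiples of the syzygies of the diagonals themselves. These lift, since the $f_s$ form a Gr\"obner basis. Therefore the $m$-fold products of the $f_s$ form a Gr\"obner basis as well (compare \cite{CHV}). It follows that every monomial of $\init I^m$ in the vertex variables has degree at least $2m$.

On the other hand, every $v$-subword of $Q'$ contains three vertices and meets each diagonal. So $SR(Q',v)^{(m)}$ contains the product of the five vertex variables and $m-3$ diagonals. This monomial has degree $2m-1$.
\end{proof}

\subsection{Moves}
For the rest of the section, assume that no link of $\Delta(Q,v)$ is a pentagon. Write $\bar a=v^{-1}(a)$ as before, and write $a\tle b$ if $a\le b$ and $\bar a\le\bar b$. Two wires are comparable in this order exactly when they do not cross, and $a\tle a+n$. For crossing pairs $a<b$ and $a'<b'$, write $(a',b')\preceq(a,b)$ if
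\begin{equation}\label{eq:prec}
a+cn\tle a'\quad\text{and}\quad b'\tle b+cn\qquad\text{for some }c\in\Z.
\end{equation}
This relation is transitive.

\begin{defn}
Let $J$ be a $v$-subword in which wires $a<b$ cross at time $k$ and next meet at time $k'$. We then say that the \textbf{move} $k\to k'$ is \textbf{available} in $J$. Its \textbf{length} is $k'-k$, and its \textbf{lens} is the region between the two wires from time $k$ to time $k'$. Performing the move replaces $k$ by $k'$ in $J$. This exchanges the two sides of the lens, and of each of its translates.
\end{defn}

Before the move, $b$ is the upper side of the lens. Wires cross at most once, so a wire entering the lens must leave by the opposite side. We call such a wire \textbf{transversal}. Either it goes upward and has label $>b$, or it goes downward and has label $<a$.

We use two symmetries. One reflects the diagram from top to bottom. The other reads $Q$ backward, replacing $v$ by $v^{-1}$ and reversing all moves.

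\begin{lemma}\label{lem:local}
Let $\mu=(k\to k')$ be available in $J$.
\begin{enumerate}[(a)]
\item Any other available move shares no endpoint with $\mu$, and is still available after $\mu$. Its wires are unchanged unless it is strictly shorter than $\mu$.
\item If a move is available after $\mu$ but not before, then its pair of wires is $\preceq$ that of $\mu$.
\item There is a sequence of steps inside the lens, from just after the switch $k$ to just before the switch $k'$, that uses no switch and crosses each transversal wire exactly once. We call it a \textbf{passage}.
\end{enumerate}
\end{lemma}

\begin{proof}
Two moves whose wires have no residue modulo $n$ in common do not interact. If they have one residue in common, translate them to share a wire, and keep only the three wires involved. If they have both residues in common, keep all wires with these two residues. The meetings of the kept wires form a word in two letters, for $S_3$ or for the infinite dihedral group. Their crossings form a reduced subword. Moves among the kept wires are the moves of this smaller diagram.

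\textbf{Case 1} (the crossings spell an element with a unique reduced word). A move takes a crossing to the next copy of its letter, and is available exactly when no crossing intervenes. This gives (a), with no change of wires. A newly available move starts at $k'$, with the same wires, or at the crossing preceding $k$. Up to reflection, consecutive crossings have the form $(a,b')$ and then $(a,b)$, with $b'\tle b$. This gives (b).

\textbf{Case 2} (three wires cross pairwise). The word has no alternating subword of length five. Indeed, the five reduced subwords of such a subword, together with the rest of $J$, would give a five-cycle in a one-dimensional link. That link is a ball or a sphere, so it would be a pentagon.

So the word consists of three or four blocks of equal letters. A reduced subword has one letter from the second block, one from the third, and one from the union of the first and fourth. A move advances one of these three letters within its set, independently of the other two. Only the move from the first block to the fourth changes the wires of another crossing, and it is longer than any move within the middle blocks. This gives (a) and (b).

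For (c), we use induction on the number of nodes in the lens. If no transversal wire touches the upper side $b$ from inside, follow the underside of $b$. This takes one vertical step for each wire that crosses $b$, and uses no switch. Otherwise let $t$ be such a wire. By Case 2 for the wires $a,b,t$, we can shift the crossing of $b$ and $t$ to the place where they touch, and $\mu$ remains available. The lens shrinks. The side $a$ is unchanged, so the number of transversal wires is the same. A passage of the smaller lens has that many vertical steps, and every transversal wire of $J$ must cross it. So it is a passage for $J$.
\end{proof}

Every sequence of moves is finite. If no move is available, then the upper wire entering each switch has the smaller label. This condition determines the subword from right to left, and we call that subword $J_{\max}$. By symmetry, every $v$-subword can be reached from a single $J_{\min}$.

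By Lemma~\ref{lem:local}(a) and induction, two maximal sequences of moves from the same $J$ differ by exchanges of consecutive moves with no common endpoint. So \emph{the ordered list of moves into and out of a given $k$ does not depend on the sequence}. Also, an available move can be postponed until it is the only available move.

\begin{lemma}\label{lem:track}
Suppose that $k\to k'$ is the only move available in $J$. Fix its wires $a<b$ and a passage $\tau$. Perform this move, and then keep performing a shortest available move.
\begin{enumerate}[(a)]
\item At every stage, each available move has wires $\preceq(a,b)$.
\item Fix either end of the original lens. Let $\xi$ and $\eta$ be the upper and lower wires entering that switch, and call the switch \textbf{reversed} if $\xi>\eta$. After the first move, and up to and including the first stage at which the switch is reversed,
\[
(\xi=a\ \text{ or }\ \xi\tle b)\qquad\text{and}\qquad(\eta=b\ \text{ or }\ a\tle\eta).
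\]
\item Up to and including the first such stage for the switch $k'$, each vertical step of $\tau$ crosses the same wire as in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:local}(a) and (b).

(b) After the first move, $(\xi,\eta)=(a,b)$. Suppose the assertion holds at a stage with $\xi<\eta$. It implies
\begin{equation}\label{eq:bounds}
\xi\le b,\qquad\bar\xi\le\bar a,\qquad\eta\ge a,\qquad\bar\eta\ge\bar b.
\end{equation}
Suppose the next move changes $\xi$, through a lens with wires $a'<b'$. Take $c$ as in \eqref{eq:prec}. If $\xi=a'$, then $\bar\xi\le\bar a$ forces $c\le0$. So the new upper wire $b'$ satisfies $b'\tle b$, as required.

If $\xi=b'$, then $\eta$ lies directly under the upper side of this lens, and $\eta>b'$. So $\eta$ is transversal, and $\bar\xi>\bar\eta\ge\bar b$. This excludes $\xi\tle b$, so $\xi=a$. Now $a'<a$ forces $c<0$, which gives $a=b'\tle b$. This is a contradiction, since $a$ and $b$ cross. The argument for $\eta$ is the reflection of this one.

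(c) Suppose that the assertion holds so far, that the switch $k'$ has not been reversed, and that the next move changes a wire crossing $\tau$. Take $a',b',c$ as above. By reflection we may assume $c\ge0$, so that $a\tle a'$. The wires crossing $\tau$ cross both $a$ and $b$, so $a'$ is not among them. Thus $b'$ is among them. Since $b'>a$, it crosses $\tau$ upward, and $b'>b$.

So $\tau$ enters the lens of $(a',b')$ from above. It cannot leave, because it uses no switch and crosses neither side afterward. Hence the upper wire $\xi$ entering $k'$ is $b'$ or is transversal to this lens. Since $\xi\le b<b'$, it is transversal and goes downward. Then $\bar\xi>\overline{a'}\ge\bar a$, contrary to \eqref{eq:bounds}.
\end{proof}

\begin{lemma}\label{lem:unique}
Among the moves available in any of the $v$-subwords, at most one starts at a given $k$, and at most one ends at a given $k$.
\end{lemma}

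\begin{proof}
Consider an occurrence of $k\to k'$ in a maximal sequence. We show:
\begin{enumerate}[(1)]
\item the next move into $k'$, if there is one, starts at a time $\le k$;
\item if the next move out of $k$ ends before $k'$, then some move into $k'$ starts at a time $<k$.
\end{enumerate}
By postponing the move, we may use the sequence of Lemma~\ref{lem:track}.

Suppose that the switch $k'$ becomes reversed, as it must before another move enters it. At the first such stage we have $\xi\tle b$ and $a\tle\eta$, so neither wire crosses $\tau$. They enter $k'$ on opposite sides of $\tau$. Hence their previous meeting is at a time $k_0\le k$. Advancing their crossing through its successive meetings shows that the next move into $k'$ is $k_0\to k'$. This proves (1).

Now let the next move out of $k$ end before $k'$. Its wires leave $k$ on opposite sides of $\tau$, so one side of its lens crosses $\tau$. By Lemma~\ref{lem:track}(c), the switch $k'$ becomes reversed before this move is performed. If $k_0=k$, advancing the crossing as above would make $k\to k'$ the next move out of $k$. So $k_0<k$, which proves (2).

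Call a move \emph{bad} if another move has the same start or the same end. Suppose that $k\to k'$ is a longest bad move. Reading $Q$ backward if necessary, we may assume that it shares its start. A maximal sequence from $J_{\min}$ contains every move. By (1) read backward, the successive moves out of $k$ in this sequence have weakly decreasing lengths. So after some occurrence of $k\to k'$, the next move out of $k$ is shorter. Now (2) gives a longer bad move, a contradiction.
\end{proof}

By Lemma~\ref{lem:unique}, the letters that belong to some $v$-subword split into disjoint \textbf{chains} $k_0\to k_1\to\dots\to k_r$ of moves, where $r=0$ is allowed. For each chain $C$, the number $|C\cap J|$ is positive and independent of $J$. These numbers sum to $\ell(v)$.

Let $L$ be a partial path from $(0,i)$ to $(k,g)$, and let $u$ be the product of the letters of $J$ among the first $k$. Put
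\[
\sigma_J(L):=q(L)+|P(L)\cap J|-r_u(i,g).
\]
This counts the times that $L$ brings a wire $\le i$ above or takes a wire $>i$ below. In particular $\sigma_J(L)\ge0$. We say that $L$ is \textbf{taut} in $J$ if $\sigma_J(L)=0$. A move never increases $r_u(i,g)$, and changes it only if a translate of its lens contains the node $(k,g)$.

\begin{proof}[Proof of Proposition~\ref{prop:chains}]
Fix a chain $C=(k_0\to\dots\to k_r)$. It suffices to find a path $\pi$ with $P(\pi)=C$ that is taut in $J_{\max}$, since then $e(\pi)=|C\cap J_{\max}|$.

For $s<r$, call a $v$-subword \emph{$s$-final} if its only available move is $k_s\to k_{s+1}$, and this move never occurs again once it is performed. Such a subword exists: postpone the last occurrence of the move. Call $J_{\max}$ \emph{$r$-final}. For each $s$ we construct a partial path $L_s$ that uses exactly $k_0,\dots,k_s$, ends with the step using $k_s$, and is taut in some $s$-final subword $J_s$.

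\textbf{Step 1} (starting the path). Take any $0$-final $J_0$, which contains $k_0$. Let $u$ be the product of its letters up to and including $k_0$. Every $u$-subword of the first $k_0$ letters contains $k_0$. Otherwise, completing it by the rest of $J_0$, we would find two wires that touch at time $k_0$ after crossing, and some move would end at $k_0$. Apply Lemma~\ref{lem:path} to the first $k_0$ letters, with the element $u$ and $P=\{k_0\}$. The resulting path must use $k_0$ and be taut, since $\sigma_{J_0}\ge0$. Truncate it to get $L_0$.

\textbf{Step 2} (extending it). Given $L_s$ with $s<r$, let $a<b$ be the wires that cross at its last step in $J_s$. Tautness gives $a\le i<b$. Form $L_{s+1}$ by appending a passage and the step using $k_{s+1}$. Transversal wires going upward have labels $>b$, and those going downward have labels $<a$. So $L_{s+1}$ is taut once the move $k_s\to k_{s+1}$ has been performed.

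Now keep performing a shortest available move among those that do not start at $k_{s+1}$. We claim that all available moves have wires $\preceq(a,b)$, and that the closed lens of a performed move never contains the crossing of $a$ and $b$ at time $k_{s+1}$. By Lemma~\ref{lem:local}, it is enough to deduce the second assertion from the first at each stage.

Suppose a lens with wires $a'<b'$ contains that crossing. Then each of $a,b$ is a side of the lens or is transversal to it. By reflection, assume $c\ge0$ in \eqref{eq:prec}. Then $a\tle a'$, which forces $a=a'$ and $c=0$. Now $b'\tle b$ forces $b=b'$. So the move starts at $k_{s+1}$, and the claim follows.

Thus no term of $\sigma(L_{s+1})$ changes. We reach a subword $J'\ni k_{s+1}$ in which $L_{s+1}$ is taut, and in which only a move out of $k_{s+1}$ can be available. If that move is available, then $J'$ is $(s+1)$-final, because nothing enters $k_{s+1}$ again. If it is not, then $J'=J_{\max}$, which is $(s+1)$-final when $s+1=r$.

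\textbf{Step 3} (the remaining case). Suppose that $J'=J_{\max}$ and $s+1<r$. Take any $(s+1)$-final $J_{s+1}$, and let $J''$ be the result of its move. Let $a<b$ now denote the wires of this move at the last switch of $L_{s+1}$.

Along any sequence of moves from $J''$, the number $|P(L_{s+1})\cap J|$ is constant, so $\sigma(L_{s+1})$ weakly increases. It vanishes at $J_{\max}$. Hence $L_{s+1}$ is taut in $J''$ and in every subword reachable from $J''$.

Since $k_{s+1}\in J_{\max}\setminus J''$, the switch $k_{s+1}$ becomes reversed in the sequence of Lemma~\ref{lem:track}. At the first such stage, $a\le\eta<\xi\le b$. Advance the crossing of $\xi$ and $\eta$ to this switch. Tautness then gives $\eta\le i<\xi$, and therefore $a\le i<b$. Along $L_{s+1}$, the diagrams of $J_{s+1}$ and $J''$ differ only in that $a$ and $b$ cross at the last step. So $L_{s+1}$ is taut in $J_{s+1}$.

\textbf{Step 4} (finishing it). We extend $L_r$ in $J_{\max}$ by forward steps, avoiding all switches. If a switch lies ahead, the upper wire entering it has the smaller label. So the upper label is $\le i$, or the lower label is $>i$. Step up in the first case and down in the second. Either step preserves tautness, and we obtain the required path.
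\end{proof}

\appendix
\section{Other Kac--Moody types}\label{app}

Let $G$ be the minimal complex Kac--Moody group of a symmetrizable Cartan matrix $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. Put $m_i(x)=\exp(xe_i)\dot s_i$, and define $Z(Q,v)$ and $I(Q,v)$ as before. For a reduced word $Q$ of $w\ge v$, the ideal $I(Q,v)$ is prime of height $\ell(v)$ \cite{Kum}. Its initial ideal is $SR(Q,v)$; see \cite{Knu1} and \cite[Theorem 5.2 and Appendix A]{EH}.

The proof of Lemma~\ref{lem:delete} applies to $G$. The factorization takes place in a root $SL_2$, and the two commutation rules come from the Levi decompositions of the minimal parabolic subgroups and their opposites. Hence Corollary~\ref{cor:upper} and Lemma~\ref{lem:criterion} hold for $G$ too.

\begin{thm}
Suppose that no reduced word of $v$ has a factor $s_is_js_i$ with $a_{ji}=-1$. Then $\init I(Q,v)^{(m)}=SR(Q,v)^{(m)}$ for every $m$ and every reduced word $Q$ of every $w\ge v$.
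\end{thm}

\begin{proof}
We use the polynomial that defines the Frobenius splitting in \cite{Knu2}. Let $\rho$ be a weight with $\langle\alpha_i^\vee,\rho\rangle=1$ for all $i$, and let $v_\rho$ be a highest weight vector of the integrable module of highest weight $\rho$. Write $Q=(s_{j_1},\dots,s_{j_\ell})$, and let $F_Q$ be the coefficient of $v_\rho$ in $M_Qv_\rho$.

Expanding into weight spaces, each monomial $\x^\bd$ of $F_Q$ comes from weights
\[
\mu_k=\rho-\sum_in_{k,i}\alpha_i,\qquad n_{k,i}\ge0,\qquad \mu_0=\mu_\ell=\rho,
\]
with $\mu_{k-1}=s_{j_k}\mu_k+d_k\alpha_{j_k}$. Thus
\[
d_k=1-n_{k-1,j_k}-n_{k,j_k}-\sum_{i\ne j_k}a_{j_ki}\,n_{k,i}.
\]
The constant sequence contributes $\x^\one$. For any other sequence, take the largest $k$ with $\mu_{k-1}\ne\rho$. Then $d_k<1$ and all later exponents equal $1$. So $\LT(F_Q)=\x^\one$.

The coefficient $n_{k,i}$ changes only at occurrences of $s_i$. Summing the formula for $d_k$ gives
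\[
\sum_kd_k=\ell+\sum_{(k,k')}n_{k,j_k}\Bigl(-2-\sum_{k<t<k'}a_{j_tj_k}\Bigr),
\]
where $(k,k')$ runs over consecutive occurrences of the same letter. For a reduced word of $v$, each bracket is nonnegative. Otherwise commutations would produce a factor $s_is_i$ or a forbidden factor. So for any $v$-subword $J$, the polynomial $F_J$ vanishes to order at least $\ell(v)$ at the origin.

Apply the change of coordinates of Lemma~\ref{lem:delete} successively to the letters outside $J$. We obtain an open set $(\C^\times)^{\ell-\ell(v)}\times\C^J$, on which $M_Q(\x)\in B_-M_J(\mathbf y)B$. There $Z(Q,v)$ is given by $\mathbf y=0$, and $F_Q$ is a unit times $F_J(\mathbf y)$. Since $Z(Q,v)$ is irreducible, $F_Q\in I(Q,v)^{(\ell(v))}$. Lemma~\ref{lem:criterion} finishes the proof.
\end{proof}

\begin{thebibliography}{DMNSV}

\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.

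\bibitem[BC1]{BC1} W. Bruns and A. Conca, KRS and powers of determinantal ideals, \emph{Compositio Math.} 111 (1998).

\bibitem[BC2]{BC2} W. Bruns and A. Conca, KRS and determinantal ideals, arXiv:math/0005260.

\bibitem[Cau]{Cau} G. Cauchon, Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques, \emph{J. Algebra} 260 (2003).

\bibitem[Con]{Con} A. Conca, Straightening law and powers of determinantal ideals of Hankel matrices, \emph{Adv. Math.} 138 (1998).

\bibitem[CHV]{CHV} A. Conca, J. Herzog and G. Valla, Sagbi bases with applications to blow-up algebras, \emph{J. Reine Angew. Math.} 474 (1996).

\bibitem[dlS]{dlS} M. de la Salle, On norms taking integer values on the integer lattice, \emph{C. R. Math. Acad. Sci. Paris} 354 (2016).

\bibitem[DMN]{DMN} A. De Stefani, J. Monta\~no and L. N\'u\~nez-Betancourt, Blowup algebras of determinantal ideals in prime characteristic, arXiv:2109.00592.

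\bibitem[DMNSV]{DMNSV} A. De Stefani, J. Monta\~no, L. N\'u\~nez-Betancourt, L. Seccia and M. Varbaro, Ladder determinantal varieties and their symbolic blowups, arXiv:2305.18167.

\bibitem[EH]{EH} B. Elek and D. Huang, A Gr\"obner basis for Kazhdan--Lusztig ideals of the flag variety of affine type $A$, \emph{Adv. Math.} 448 (2024), 109703; arXiv:1911.07760.

\bibitem[Esc]{Esc} L. Escobar, Brick manifolds and toric varieties of brick polytopes, \emph{Electron. J. Combin.} 23 (2016).

\bibitem[EFRW]{EFRW} L. Escobar, A. Fink, J. Rajchgot and A. Woo, Gr\"obner bases, symmetric matrices, and type $C$ Kazhdan--Lusztig varieties, arXiv:2104.09589.

\bibitem[Fra]{Fra} A. Frank, On chain and antichain families of a partially ordered set, \emph{J. Combin. Theory Ser. B} 29 (1980).

\bibitem[Gre]{Gre} R. M. Green, On $321$-avoiding permutations in affine Weyl groups, \emph{J. Algebraic Combin.} 15 (2002).

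\bibitem[Knu1]{Knu1} A. Knutson, Schubert patches degenerate to subword complexes, \emph{Transform. Groups} 13 (2008).

\bibitem[Knu2]{Knu2} A. Knutson, Frobenius splitting, point-counting, and degeneration, arXiv:0911.4941.

\bibitem[KM1]{KM1} A. Knutson and E. Miller, Subword complexes in Coxeter groups, \emph{Adv. Math.} 184 (2004).

\bibitem[KM2]{KM2} A. Knutson and E. Miller, Gr\"obner geometry of Schubert polynomials, \emph{Ann. of Math.} 161 (2005).

\bibitem[KV]{KV} M. Koley and M. Varbaro, Gr\"obner deformation and $F$-singularities, arXiv:2107.12116.

\bibitem[Kum]{Kum} S. Kumar, Positivity in $T$-equivariant $K$-theory of flag varieties associated to Kac--Moody groups, \emph{J. Eur. Math. Soc.} 19 (2017).

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[PP]{PP} V. Pilaud and M. Pocchiola, Multitriangulations, pseudotriangulations and primitive sorting networks, \emph{Discrete Comput. Geom.} 48 (2012).

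\bibitem[PS]{PS} V. Pilaud and C. Stump, Brick polytopes of spherical subword complexes and generalized associahedra, \emph{Adv. Math.} 276 (2015).

\bibitem[Sch]{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem[Sul]{Sul} S. Sullivant, Combinatorial symbolic powers, \emph{J. Algebra} 319 (2008).

\bibitem[Vil]{Vil} R. H. Villarreal, Rees algebras of edge ideals, \emph{Comm. Algebra} 23 (1995).

\bibitem[WY]{WY} A. Woo and A. Yong, A Gr\"obner basis for Kazhdan--Lusztig ideals, \emph{Amer. J. Math.} 134 (2012).

\end{thebibliography}

\end{document}
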